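\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bfa}{\mathbf{a}}\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfp}{\mathbf{p}}\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfs}{\mathbf{s}}\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfQ}{\mathbf{Q}}\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}\newcommand{\bfzero}{\mathbf{0}}
\newcommand{\bfOmega}{\boldsymbol{\Omega}}
\newcommand{\bfxi}{\boldsymbol{\xi}}\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}\renewcommand{\P}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}\newcommand{\eps}{\varepsilon}
\newcommand{\dK}{d_{\mathrm K}}\newcommand{\dC}{d_{\mathrm C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
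\DeclareMathOperator{\grad}{grad}\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremnonumber}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{On the Quasi-Power Theorem in Growing Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heuberger and Kropf showed that random vectors of fixed dimension $m$ whose
moment generating functions are quasi-powers with exponent $\phi$ approach a
normal distribution at speed $O(\phi^{-1/2})$. We determine how this speed
depends on $m$. The error is $O(\log^{3/2}(3m)/\sqrt\phi)$ for the distribution
function and $O(m/\sqrt\phi)$ uniformly over convex sets, with constants
independent of $m$. Both bounds are optimal for all $m$ and $\phi$. The second
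one rests on a Berry--Esseen inequality for convex sets with absolute constants.
\end{abstract}

\section{Introduction}

Parameters of large random combinatorial structures often have a moment
generating function which is close to a large power of an analytic function,
even when no independent summands are in sight. Hwang's quasi-power
theorem~\cite{Hwang} turns this information into a central limit theorem with
an error term. For vectors of parameters, asymptotic normality goes back to
Bender and Richmond~\cite{BR}. The error term was obtained by
Heuberger~\cite{H07} in dimension two, and by Heuberger and Kropf in every
fixed dimension.

\begin{theoremnonumber}[Heuberger and Kropf~\cite{HK16,HK18}]
Let $m$ be fixed, and let $\bfOmega_n$ be random vectors in $\R^m$ with
\begin{equation}\label{eq:HK}
  \E(e^{\ip{\bfOmega_n}{\bfs}})=e^{\phi_nu(\bfs)+v(\bfs)}(1+O(\kappa_n^{-1}))
\end{equation}
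uniformly on a complex polydisc around $\bfzero$, where $u$, $v$ are analytic
and $\phi_n,\kappa_n\to\infty$. Then
$(\bfOmega_n-\phi_n\grad u(\bfzero))/\sqrt{\phi_n}$ converges to the centred
normal distribution whose covariance matrix is the Hessian $H_u(\bfzero)$. If
this matrix is non-singular, the distribution functions differ by
$O(\phi_n^{-1/2})$.
\end{theoremnonumber}

The implicit constant depends on $m$ in an unspecified way, so nothing follows
if the number of parameters grows with $n$. M\'eliot and Nikeghbali~\cite{MN}
later bounded the error over all convex sets under mod-Gaussian convergence or
cumulant bounds, again in fixed dimension. Zaitsev~\cite{Zai} had treated
vectors with analytic cumulant generating function in the L\'evy--Prokhorov
metric, losing a power of $m$.

For sums of $n$ \emph{independent} vectors, the role of the dimension has been
settled recently. For rectangles and bounded coordinates, Aronow and
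Lopatto~\cite{AL} reached the optimal order $\log^{3/2}m/\sqrt n$ by removing a
factor $\log n$ from~\cite{CCK}; see~\cite{CCKK} for degenerate covariances.
For convex sets, Ling~\cite{Ling} removed the factor $m^{1/4}$ from Bentkus's
bound~\cite{Bentkus}, and Zhilova~\cite{Zhi} obtained the optimal order
$m/\sqrt n$ under fourth moment conditions. These results rely on the
independence of the summands. Under \eqref{eq:HK} there are no summands at all,
and the moment generating function is known only near the origin.

We show that this local information alone gives both rates
(Theorem~\ref{th:main}) and that neither can be improved
(Theorem~\ref{th:lower}). Section~\ref{sec:BE} presents the Berry--Esseen
inequality needed for convex sets, and Section~\ref{sec:ex} contains two
examples. The proofs are in Sections~\ref{sec:proofBE}--\ref{sec:lower}.

Vectors are printed in boldface. We write $|\bfs|$ for the Euclidean norm,
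$\|\bfs\|_1=\sum_j|s_j|$, and $\ip{\bfx}{\bfs}=\sum_j x_js_j$. Inequalities
between vectors hold coordinatewise, and $\preceq$ is the positive semidefinite
order. The standard normal measure on $\R^m$ is $\gamma$, and $\varphi$, $\Phi$
are the one-dimensional standard normal density and distribution function. We put
\begin{align*}
  \dK(\bfX,\bfY)&=\sup_{\bfb\in\R^m}|\P(\bfX\le\bfb)-\P(\bfY\le\bfb)|,\\
  \dC(\bfX,\bfY)&=\sup_{A\text{ convex Borel}}|\P(\bfX\in A)-\P(\bfY\in A)|.
\end{align*}
The positive constants $C$, $c$ may change from line to line and \emph{never}
depend on $m$, except in Proposition~\ref{prop:singular} and its proof.

\begin{definition}\label{def:qp}
Let $\phi,\tau,K,\lambda>0$ and let $\|\cdot\|$ be a norm on $\C^m$. A random
vector $\bfOmega$ in $\R^m$ is a \emph{quasi-power for $\|\cdot\|$} if
\[
  \E(e^{\ip{\bfOmega}{\bfs}})=e^{\phi u(\bfs)+v(\bfs)}
  \qquad\text{for }\bfs\in\C^m,\ \|\bfs\|\le\tau,
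\]
where, on this ball,
\begin{enumerate}
\item $u$ and $v$ are analytic, vanish at $\bfzero$ and are real for real $\bfs$;
\item $|u(\bfs)-\ip{\grad u(\bfzero)}{\bfs}|\le K$ and $|v(\bfs)|\le K$;
\item $H_u(\bfzero)\succeq\lambda I$.
\end{enumerate}
We then write $\bfX=(\bfOmega-\phi\grad u(\bfzero))/\sqrt\phi$, and $\bfY$ for a
centred normal vector with covariance matrix $H_u(\bfzero)$.
\end{definition}

\begin{theorem}\label{th:main}
Let $\bfOmega$ be a quasi-power for the Euclidean norm. Then
\begin{align}
  \dK(\bfX,\bfY)&\le C\,\frac{\log^{3/2}(3m)}{\sqrt\phi},\label{eq:mainK}\\
  \dC(\bfX,\bfY)&\le C\,\frac{m}{\sqrt\phi},\label{eq:mainC}
\end{align}
where $C$ depends only on $\tau$, $K$ and $\lambda$.

The bound \eqref{eq:mainK} also holds if $\bfOmega$ is merely a quasi-power for
$\|\cdot\|_1$ and $H_u(\bfzero)\preceq\Lambda I$. In that case $C$ depends on
$\Lambda$ as well.
\end{theorem}

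For fixed $m$, this contains the error bound of Heuberger and Kropf. Indeed,
for large $n$ we may absorb the last factor of \eqref{eq:HK} into $v$ and
subtract the values at $\bfzero$. Then $u$ is the limit of
$\phi_n^{-1}\log\E(e^{\ip{\bfOmega_n}{\bfs}})$, so it is real for real $\bfs$
and $H_u(\bfzero)\succeq0$. For growing $m$, the polydisc has to be replaced by
a smaller domain: on $\max_j|s_j|\le\tau$, conditions 2 and 3 would force
$K\ge\lambda\tau^2m/2$.

\begin{theorem}\label{th:lower}
There is an absolute constant $c>0$ with the following property. For all
integers $m,\phi\ge1$, there are two quasi-powers for the Euclidean norm with
$\tau=1/40$ and $K=\lambda=1$ which satisfy
\[
  \dK(\bfX,\bfY)\ge c\min\Bigl\{1,\frac{\log^{3/2}(3m)}{\sqrt\phi}\Bigr\}
  \qquad\text{and}\qquad
  \dC(\bfX,\bfY)\ge c\min\Bigl\{1,\frac m{\sqrt\phi}\Bigr\},
\]
respectively.
\end{theorem}

Thus the quasi-power property guarantees asymptotic normality precisely for
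$\log m=o(\phi^{1/3})$ in the case of distribution functions, and precisely for
$m=o(\sqrt\phi)$ in the case of convex sets. The first lower bound is a known
effect of skewness, see Fang and Koike~\cite{FK}. The second requires a new
example.

For the Euclidean norm, the eigenvalues of $H_u(\bfzero)$ are automatically
bounded above. We have not been able to decide whether $\Lambda$ can be
replaced by a bound on the diagonal entries in the last part of
Theorem~\ref{th:main}, as it can for independent summands~\cite{AL}.

Heuberger and Kropf give no speed of convergence for a singular Hessian, and
show by an example with $H_u(\bfzero)=0$ that there need not be one. In fact,
only a vanishing diagonal entry can cause this.

\begin{proposition}\label{prop:singular}
Let $m$ be fixed and assume \eqref{eq:HK}. If all diagonal entries of
$H_u(\bfzero)$ are non-zero, then the distribution functions in the theorem of
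Heuberger and Kropf differ by $O(\phi_n^{-1/2})$, even if $H_u(\bfzero)$ is
singular.
\end{proposition}

\section{A Berry--Esseen Inequality for Convex Sets}\label{sec:BE}

The following inequality bounds the cost of smoothing without any factor
depending on the dimension.

\begin{theorem}\label{th:BE}
Let $\bfX$ be any random vector in $\R^m$, let $\bfY$ be standard normal, and
let $\bfQ$ be rotation invariant and independent of both. Then, with an
absolute constant $C$,
\[
  \dC(\bfX,\bfY)\le2\,\dC(\bfX+\bfQ,\bfY+\bfQ)+C\,\E|\bfQ|.
\]
\end{theorem}

\begin{corollary}\label{cor:BE}
For $T>0$, let $\mathcal F_T$ be the set of continuous integrable functions
$f\colon\R^m\to[0,1]$ whose Fourier transform vanishes outside the Euclidean
ball of radius $T$. Then, with an absolute constant $C$,
\[
  \dC(\bfX,\bfY)\le2\sup_{f\in\mathcal F_T}|\E f(\bfX)-\E f(\bfY)|+\frac{Cm}T.
\]
\end{corollary}

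The classical smoothing argument~\cite{BhR} enlarges a convex set $A$ by a ball
which contains $\bfQ$ with high probability. This costs the radius of the ball
times the Gaussian surface area of $A$, which is $O(m^{1/4})$ by
Ball~\cite{Ball} and may be that large by Nazarov~\cite{Naz}. The result would
be $m^{5/4}/\sqrt\phi$ in \eqref{eq:mainC}. We enlarge $A$ by a small copy of a
neighbourhood of $A$ itself. By convexity, this is essentially a dilation,
whose effect on $\gamma$ does not depend on the shape of $A$.

\section{Examples of Central Limit Theorems in Growing Dimension}\label{sec:ex}

\subsection{Markov Chains}
Consider a Markov chain $\zeta_0,\zeta_1,\ldots$ on a finite set of any size.
Assume that any two rows of its transition matrix $P$ have total variation
distance at most $\vartheta<1$. Let $\bfOmega_n=\sum_{i=1}^n\mathbf f(\zeta_i)$
for an $\R^m$-valued function $\mathbf f$. Its moment generating function is
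$\nu P_\bfs^n\mathbf 1$, where $\nu$ is the initial distribution and
$P_\bfs(x,y)=P(x,y)e^{\ip{\mathbf f(y)}{\bfs}}$.

In the row sum norm, $P^n$ is within $2\vartheta^n$ of its limit. Hence the
resolvent of $P$ is bounded in terms of $\vartheta$ alone on suitable circles
around $0$ and $1$. If $\|P_\bfs-P\|$ is small in terms of $\vartheta$, analytic
perturbation theory~\cite[Ch.~II]{Kato} therefore gives
\[
  \nu P_\bfs^n\mathbf 1=\rho(\bfs)^n(a(\bfs)+O(\vartheta_1^n))
\]
with $\rho$, $a$ analytic and within $1/4$ of $1$, where $\vartheta_1<1$ and the
$O$-constant depend only on $\vartheta$. We take $\phi=n$ and $u=\log\rho$, and
assume that the eigenvalues of the asymptotic covariance matrix $H_u(\bfzero)$
lie in $[\lambda,\Lambda]$.

If all coordinates of $\mathbf f$ lie in $[-1,1]$, then
$\|P_\bfs-P\|\le e^{\|\bfs\|_1}-1$. Theorem~\ref{th:main} yields
$\dK=O(\log^{3/2}(3m)/\sqrt n)$, without any factor $\log n$. If instead
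$\sum_yP(x,y)e^{|\ip{\mathbf f(y)}{\bfa}|}\le B$ for all $x$ and all real unit
vectors $\bfa$, then $\|P_\bfs-P\|\le2B|\bfs|$ for $|\bfs|\le1/2$, and we also
get $\dC=O(m/\sqrt n)$.

\subsection{Coloured Dissections of Convex Polygons}
The number $N_n$ of pieces in a uniformly random dissection of a convex $n$-gon
satisfies the hypothesis of Hwang's theorem~\cite{FN}. Thus, for small $y$,
\[
  \E(1+y)^{N_n}=e^{nU(y)+O(1)},\qquad U(y)=\mu y+\tfrac12\beta y^2+O(y^3),
\]
where $\mu>0$ and $\beta\ge-\mu$. Independently, let each piece remain blank
with probability $1/2$ or receive one of $m$ colours, each with probability
$1/(2m)$. The moment generating function of the vector of colour counts arises
by setting $y=\frac1{2m}\sum_j(e^{s_j}-1)$.

We take $\phi=n/m$ and $u=mU(y)$. For small $|\bfs|$ we have
$|y|\le|\bfs|/\sqrt m$, so $u$ minus its linear part is bounded independently
of $m$. Moreover,
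$H_u(\bfzero)=\frac\mu2I+\frac\beta{4m}\mathbf 1\mathbf 1^\top\succeq\frac\mu4I$.
Hence $\dK=O(\sqrt{m\log^3(3m)/n})$ and $\dC=O(\sqrt{m^3/n})$.

\section{Proof of the Berry--Esseen Inequality}\label{sec:proofBE}

We use two standard facts. A translation by $\bfq$ changes the $\gamma$-measure
of any set by at most $|\bfq|$. A dilation by $1\pm\sigma$, $\sigma\le1/2$,
changes it by at most $C\sigma\sqrt m$. By inner regularity, it suffices to take
compact convex sets in the definition of $\dC$.

Let $\mathbb B$ be the closed unit ball. For $t\ge0$, put $A^t=A+t\mathbb B$ and
$A^{-t}=\{\bfx:\bfx+t\mathbb B\subseteq A\}$.

\begin{lemma}\label{lem:shell}
Let $A\ne\emptyset$ be compact and convex, and let $r\ge1$ be minimal with
$\gamma(A^r)\ge0.95$. Then
$\gamma(A^{\sigma r})-\gamma(A^{-2\sigma r})\le C\sigma\sqrt m$ for
$0<\sigma\le1/2$.
\end{lemma}

\begin{proof}
Let $g$ be the density of $\gamma$, and let $D$ be a convex body with outer unit
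normal $\mathbf n$. For $\bfy\in\partial D$, differentiating
$(1-t)g(\bfy+t\mathbf n)$ gives
$g(\bfy)\le\int_0^1(1+|\bfy+t\mathbf n|)g(\bfy+t\mathbf n)\,dt$. As
in~\cite{Naz}, we use that the map $(\bfy,t)\mapsto\bfy+t\mathbf n$ is injective
with Jacobian at least $1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:surface}
  \int_{\partial D}g\le\int_{D^1}(1+|\bfx|)\,d\gamma(\bfx)
  \le2\sqrt m\,\gamma(D^1)^{1/2}.
\end{equation}
The distance from $\bfY$ to $A$ is a $1$-Lipschitz function of $\bfY$, so its
variance is at most $1$. If $r\ge4$, this distance is at least $r$ with
probability at least $0.05$. Hence
$\gamma(A^{r/2+1})\le\gamma(A^{3r/4})\le C/r^2$, and the bound $C/r^2$ is trivial
for $r<4$. By \eqref{eq:surface}, $\int_{\partial A^t}g\le C\sqrt m/r$ for almost
all $t\le r/2$. Integrate over $-2\sigma r\le t\le\sigma r$ and use the coarea
formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:BE}]
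Put $\rho=10\,\E|\bfQ|$, and let $\sigma$ be $\rho$ divided by the median of
$|\bfY|$. Then $\sigma\sqrt m\le C\,\E|\bfQ|$, and we may assume
$0<\sigma\le1/2$. Let $A$ and $r$ be as in Lemma~\ref{lem:shell}, and put
$D=A^r$. As $\gamma(D)>1/2$, the convex set $D$ contains the origin.

Let $\mathbf U=\bfY/|\bfY|$. If $\rho\mathbf U\notin\sigma D$ and
$|\bfY|\ge\rho/\sigma$, then $\bfY\notin D$. These two events are independent,
so $\P(\rho\mathbf U\notin\sigma D)\le0.1$. Since also $\P(|\bfQ|>\rho)\le0.1$,
rotation invariance gives
\[
  \P(\bfQ\in\sigma D)=\P(-\bfQ\in\sigma D)\ge0.8.
\]

Define $A_+=(1+\sigma)A+\sigma r\mathbb B$ and $A_-=(1-\sigma)A^{-2\sigma r}$. By
convexity, $A+\sigma D=A_+$ and $A_-+\sigma D\subseteq A$. Undoing the dilations
and applying Lemma~\ref{lem:shell}, we get
$|\gamma(A_\pm)-\gamma(A)|\le C\sigma\sqrt m$.

Let $\mu$ be the law of $\bfX$ minus $\gamma$, and let $\delta=\dC(\bfX,\bfY)$.
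Choose the sign $\pm$ such that $\pm\mu(A)=|\mu(A)|$. If $\bfQ\in\sigma D$, then
$A_+-\bfQ\supseteq A$, and if $-\bfQ\in\sigma D$, then $A_--\bfQ\subseteq A$.
Thus, on the event $\pm\bfQ\in\sigma D$,
\[
  \pm\mu(A_\pm-\bfQ)\ge|\mu(A)|-C\sigma\sqrt m-|\bfQ|.
\]
Outside this event, the left-hand side is at least $-\delta$. Therefore
\[
  \dC(\bfX+\bfQ,\bfY+\bfQ)\ge\pm\E\mu(A_\pm-\bfQ)
  \ge0.8\,|\mu(A)|-0.2\,\delta-C\,\E|\bfQ|.
\]
Taking the supremum over $A$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BE}]
We use a variant of the kernel of Diakonikolas, Kane and Nelson~\cite{DKN}. Let
$\psi(\mathbf t)=\max\{0,1-|2\mathbf t/T|^2\}^m$, and let $\bfQ$ have density
proportional to $|\widehat\psi|^2$. Its characteristic function vanishes for
$|\mathbf t|>T$, so $\bfx\mapsto\P(\bfx+\bfQ\in A)$ belongs to $\mathcal F_T$ for
compact $A$. Plancherel's theorem and the beta integral give
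\[
  \E|\bfQ|^2=\frac{\int|\grad\psi|^2}{\int\psi^2}
  =\frac{16m^2}{T^2}\cdot\frac{5m}{8(2m-1)}\le\frac{10m^2}{T^2}.\qedhere
\]
\end{proof}

\section{Proof of the Quasi-Power Theorem}\label{sec:proofQP}

Write $H=H_u(\bfzero)$. Cauchy's estimate on complex lines gives
$|\frac12\bfs^\top H\bfs|\le K$ for $\|\bfs\|\le\tau$. For the Euclidean norm,
this implies $H\preceq2K\tau^{-2}I$. As $|\bfs|\le\|\bfs\|_1$, it therefore
suffices to prove \eqref{eq:mainK} under the second hypothesis of
Theorem~\ref{th:main}. By the Schwarz lemma,
\[
  |u(\bfs)-\ip{\grad u(\bfzero)}{\bfs}-\tfrac12\bfs^\top H\bfs|
  \le2K(\|\bfs\|/\tau)^3,\qquad|v(\bfs)|\le K\|\bfs\|/\tau.
\]
Multiply $\bfX$ and $\bfY$ by $H^{-1/2}$ for \eqref{eq:mainC}, and by
$\lambda^{-1/2}$ for \eqref{eq:mainK}. This leaves the respective distance
unchanged. With $\Sigma$ the new covariance matrix of $\bfY$, we obtain
\begin{equation}\label{eq:standard}
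  M(\bfs):=\E(e^{\ip{\bfX}{\bfs}})=e^{\frac12\bfs^\top\Sigma\bfs+R(\bfs)},\qquad
  |R(\bfs)|\le\frac{\|\bfs\|+\|\bfs\|^3}\Delta\quad\text{for }\|\bfs\|\le\Delta.
\end{equation}
Here $R$ is analytic and $\Delta=c\sqrt\phi$, where $c$ depends only on $\tau$,
$K$ and $\lambda$.

\subsection{Convex Sets}
Assume \eqref{eq:standard} with the Euclidean norm and $\Sigma=I$. We prove
$\dC(\bfX,\bfY)\le Cm/\Delta$ with an absolute constant, and may assume that
$\Delta/m$ is large. Let $N\ge m$ be the largest even integer not exceeding
$(\Delta/160)^2$. The next lemma bounds what is known as the low-degree
likelihood ratio~\cite{KWB}.

\begin{lemma}\label{lem:poly}
Every polynomial $p$ of degree at most $N$ satisfies
\[
  |\E p(\bfX)-\E p(\bfY)|\le\frac{Cm}\Delta\,\|p\|_{L^2(\gamma)}.
\]
\end{lemma}

\begin{proof}
Let $\mathrm{He}_\alpha$ be the Hermite polynomials, so that
$\|\mathrm{He}_\alpha\|^2_{L^2(\gamma)}=\alpha!$. By the Cauchy--Schwarz
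inequality, it suffices to show
\[
  \sum_{n=1}^N a_n\le\frac{Cm^2}{\Delta^2},\qquad\text{where}\quad
  a_n=\sum_{|\alpha|=n}\frac{(\E\,\mathrm{He}_\alpha(\bfX))^2}{\alpha!}.
\]
The homogeneous part of degree $n$ of $e^R$ is
$P_n=\sum_{|\alpha|=n}\E\,\mathrm{He}_\alpha(\bfX)\,\bfs^\alpha/\alpha!$. Let
$\|\cdot\|_S$ be the $L^2$-norm for the uniform distribution on the unit sphere
of $\C^m$. The monomials are orthogonal, and
$\|\bfs^\alpha\|_S^2=\alpha!/(m)_{|\alpha|}$ with $(m)_n=m(m+1)\cdots(m+n-1)$.
Hence
\[
  a_n=(m)_n\|P_n\|_S^2,\qquad
  \sum_j\|\partial_jP_n\|_S^2=n(m+n-1)\|P_n\|_S^2.
\]

Put $r=\sqrt{2m}$ and $Z=\|e^{R(r\,\cdot)}\|_S^2=\sum_{n\ge0}r^{2n}\|P_n\|_S^2$.
Cauchy's estimate gives $|\grad R|\le Cm/\Delta$ on the sphere of radius $r$.
As $\grad e^R=e^R\grad R$, we get
\[
  \frac{Z-1}2\le\sum_{n\ge1}r^{2n-2}n(m+n-1)\|P_n\|_S^2
  =\sum_j\|(\partial_je^R)(r\,\cdot)\|_S^2\le\frac{Cm^2}{\Delta^2}\,Z.
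\]
Thus $Z-1\le Cm^2/\Delta^2$. For $n\le m$ we have $(m)_n\le r^{2n}$, so
$\sum_{n=1}^m a_n\le Z-1$.

For $m<n\le N$ we have $(m)_n\le(2n)^n$, and
$|R|\le16n^{3/2}/\Delta\le n/10$ on the sphere of radius $2\sqrt n$. Cauchy's
estimate for $e^R-1$ yields
$\sqrt{a_n}\le2^{-n/2}e^{n/10}\cdot16n^{3/2}/\Delta$. These $a_n$ sum to at most
$C/\Delta^2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mainC}]
Let $T=\sqrt N/10$ and $f\in\mathcal F_T$, and let $p$ be the Taylor polynomial
of $f$ at $\bfzero$ of degree $N-1$. By Bernstein's inequality, the $N$th
derivative of $f$ in any unit direction is at most $T^N$ in modulus. Hence
$|f-p|\le p_1$ for the polynomial $p_1(\bfx)=(T|\bfx|)^N/N!$. Since
$\E|\bfY|^{2N}\le(3N)^N$, we have
\[
  \|p_1\|_{L^2(\gamma)}\le(e\sqrt3/10)^N\le2^{-N},\qquad
  \|p\|_{L^2(\gamma)}\le2.
\]
Applying Lemma~\ref{lem:poly} to $p$ and $p_1$ gives
$|\E f(\bfX)-\E f(\bfY)|\le Cm/\Delta+C2^{-N}\le Cm/\Delta$. Now use
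Corollary~\ref{cor:BE}.
\end{proof}

\subsection{The Distribution Function}
Assume \eqref{eq:standard} with $\|\cdot\|_1$ and
$I\preceq\Sigma\preceq\Lambda I$, where $\Lambda/\lambda$ has been renamed
$\Lambda$. Put
\[
  L=\log(3m),\qquad\eps=L^{3/2}/\Delta,\qquad\ell=\log(1/\eps),\qquad
  \sigma=\eps^{2/3}L^{-1/2}.
\]
We fix $\bfb\in\R^m$ and prove
\begin{equation}\label{eq:goal}
  |\P(\bfX\le\bfb)-\P(\bfY\le\bfb)|\le C\eps.
\end{equation}
In this subsection, $C$ depends only on $\Lambda$, and we may assume that $\eps$
is small in terms of $\Lambda$.

Inclusion--exclusion over the events $X_j>b_j$ reduces the problem to marginals
of dimension $O(\ell)$. This is a familiar route to extreme value limits, see
for instance~\cite{CLX}, but on its own it loses a power of $1/\eps$. We avoid
the loss by comparing the marginals with an Edgeworth expansion of high order,
which we then sum again before estimating it.

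We use the following form of H\"older's inequality, due to Chen, Dafnis and
Paouris~\cite[Theorem~1]{CDP}. As
$\Sigma\preceq\Lambda\operatorname{diag}(\Sigma_{11},\ldots,\Sigma_{mm})$, all
measurable $f_j\ge0$ satisfy
\begin{equation}\label{eq:holder}
  \E\prod_jf_j(Y_j)\le\prod_j\bigl(\E f_j(Y_j)^\Lambda\bigr)^{1/\Lambda}.
\end{equation}

Let $p_j=\P(Y_j>b_j)$. It suffices to prove \eqref{eq:goal} when
\begin{equation}\label{eq:few}
  \sum_jp_j\le\Lambda\ell+1.
\end{equation}
Otherwise, choose a set $J$ with $\Lambda\ell\le\sum_{j\in J}p_j\le\Lambda\ell+1$.
By \eqref{eq:holder}, $\P(\bfY_J\le\bfb_J)\le\eps$. The subvector $\bfX_J$
satisfies \eqref{eq:standard} and \eqref{eq:few} with a value of $\eps$ which is
no larger. So $\P(\bfX_J\le\bfb_J)\le C\eps$, and both probabilities in
\eqref{eq:goal} are at most $C\eps$.

\paragraph{Smooth bounds for the indicator.}
Let $\omega(y)=([y>0]-\Phi(y))/\varphi(y)$, where $[\,\cdot\,]$ is Iverson's
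bracket. This signed Mills ratio has bounded variation, lies in $L^2$, and
satisfies $\omega^2\le2$. Put $T=\eps^{-1/3}/100$. There are real functions
$\omega^-\le\omega\le\omega^+$ with
\begin{equation}\label{eq:beurling}
  |\omega^\pm|\le C,\qquad\int(\omega^+-\omega^-)\le C\eps^{1/3},\qquad
  \omega^\pm(y)=\int_{-T}^Te^{ity}\psi^\pm(t)\,dt,\qquad\int|\psi^\pm|\le1/\eps.
\end{equation}
Indeed, Beurling's function~\cite{Vaaler} provides bounded functions $\chi^\pm$
of exponential type at most $1$ with $\chi^-(y)\le[y>0]\le\chi^+(y)$ and
$\chi^+-\chi^-\in L^1$. Write $\omega=\omega_1-\omega_2$ with bounded,
non-decreasing, left-continuous $\omega_i$ vanishing at $-\infty$, and set
\[
  \omega^\pm(y)=\int\chi^\pm(T(y-z))\,d\omega_1(z)-\int\chi^\mp(T(y-z))\,d\omega_2(z).
\]
Then $\|\omega^\pm-\omega\|_{L^1}\le C/T$ and $\|\omega^\pm\|_{L^2}\le C$. The
Paley--Wiener theorem gives $\psi^\pm$ with $\int|\psi^\pm|\le C\sqrt T$.

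With $y_j=(x_j-b_j)/\sigma$, define the following functions of $\bfx$:
\begin{gather*}
  h_j=\Phi(y_j),\qquad w_j=\varphi(y_j),\qquad g_j^\pm=w_j\,\omega^\pm(y_j),\\
  W=\prod_i(1-h_i),\qquad W^\pm=\sum_jg_j^\pm\prod_{i\ne j}(1-h_i),\qquad
  V=\sum_{i<j}w_iw_j.
\end{gather*}
The difference $e_j=[x_j>b_j]-h_j$ equals $w_j\omega(y_j)$. Apply Taylor's
formula to $t\mapsto\prod_j(1-h_j-te_j)$ on $[0,1]$. All factors lie in $[0,1]$,
so the remainder after the linear term is at most $\sum_{i<j}|e_ie_j|\le2V$ in
modulus. Thus
\begin{equation}\label{eq:sandwich}
  W-W^+-2V\le[\bfx\le\bfb]\le W-W^-+2V.
\end{equation}

\paragraph{Gaussian estimates.}
Write $\bfY=\bfY'+\bfG$ with independent centred normal vectors, $\bfG$ being
standard. For a function $f$ of $x_j$, let $\bar f=f*\varphi$. This function and
its derivatives are evaluated at $Y'_j$. Put
\[
  \pi_j=\bar h_j,\qquad\theta_j=\pi_j+1/m,\qquad\theta_J=\prod_{j\in J}\theta_j,
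  \qquad S=\sum_j\theta_j.
\]
Parts (a) and (b) below are a version of the well-known bounds for derivatives of
Gaussian rectangle probabilities, cf.~\cite{FK}.

\begin{lemma}\label{lem:gauss}
For $n\ge0$, the following hold with $C_n$ depending only on $n$.
\begin{enumerate}
\item[(a)] $|\bar h_j^{(n)}|\le C_nL^{n/2}\theta_j$, and
  $|\bar f^{(n)}|\le C_n\eps^{2/3}L^{n/2}\theta_j$ for $f\in\{w_j,g_j^+,g_j^-\}$.
  Moreover, $\bar g_j^+-\bar g_j^-\le C\eps\theta_j$.
\item[(b)] $\sum_{|J|=n}\theta_J\prod_{i\notin J}(1-\pi_i)\le C_n$.
\item[(c)] $\E\prod_j(1+4\theta_j)\le\eps^{-B}$ for some $B=B(\Lambda)>0$, and
  $\E S^2\le C\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\pi_j=\Phi(\beta)$ with $\beta=(Y_j'-b_j)/\sqrt{1+\sigma^2}$. For
$n\ge1$,
\begin{equation}\label{eq:mills}
  (1+|\beta|)^{n-1}\varphi(\beta)\le C_nL^{n/2}\theta_j.
\end{equation}
This is clear for $\beta\ge0$. For $-2\sqrt L\le\beta<0$, it follows from
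$\varphi(\beta)\le C(1+|\beta|)\Phi(\beta)$. For $\beta<-2\sqrt L$, the left-hand
side is at most $C_ne^{-\beta^2/4}\le C_n/m$. This proves the bound for $h_j$.

As a function of $x_j$, the product $w_j\,\varphi(Y_j'-x_j)$ is
$\sigma\varphi(\beta)/\sqrt{1+\sigma^2}$ times a normal density with variance
$\sigma^2/(1+\sigma^2)$ and mean within $|\beta|$ of $Y_j'$. Hence $|f|\le Cw_j$
implies $|\bar f^{(n)}|\le C_n\sigma(1+|\beta|)^n\varphi(\beta)$. That density is
at most $1/\sigma$, so
$\bar g_j^+-\bar g_j^-\le\sigma\varphi(\beta)\int(\omega^+-\omega^-)$. Now use
\eqref{eq:mills}, \eqref{eq:beurling} and $\sigma\sqrt L=\eps^{2/3}$.

(b) For $|J|=n$ we have $\sum_{i\notin J}\pi_i\ge S-1-n$. So the sum is at most
$S^ne^{n+1-S}$.

(c) By (a), $\E\pi_j\le p_j+2\,\E\bar w_j\le p_j+C\eps^{2/3}\,\E\theta_j$, whence
$\E\pi_j\le2p_j+1/m$. By \eqref{eq:holder} and \eqref{eq:few},
\[
  \E\prod_j(1+4\theta_j)\le e^4\,\E\prod_j(1+4h_j(\bfY))
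  \le\exp\Bigl(4+5^\Lambda\sum_j\E\pi_j\Bigr)\le\eps^{-B}.
\]
As $e^\theta\le1+4\theta$ on $[0,2]$, we get $\E e^S\le e^{B\ell}$, which implies
$\E S^2\le C\ell^2$.
\end{proof}

\paragraph{The Edgeworth expansion.}
Let $k=\lceil2(B+1)\ell\rceil$, so that $2^{-k}\le\eps^{B+1}$. Fix an integer
$q=q(\Lambda)$ so large that, for all small $\eps$,
\begin{equation}\label{eq:q}
  (2\pi(\Lambda+1))^{k/2}\eps^{q/4}\le\eps^{B+3}.
\end{equation}
Let $\Pi(\bfs)=1+\sum_{1\le|\alpha|\le q}c_\alpha\bfs^\alpha$ be the Taylor
polynomial of $e^R$ of degree $q$, and define
\[
  \calE f=\E\bigl((\Pi(\partial)f)(\bfY)\bigr).
\]
This is the integral of $f$ against a normal density times a polynomial. It maps
$e^{\ip{\cdot}{\bfs}}$ to $\Pi(\bfs)e^{\bfs^\top\Sigma\bfs/2}$. For
$\|\bfs\|_1\le\sqrt L$, we have $|e^R-1|\le4\eps$. Cauchy's estimate in the at
most $q$ variables occurring in $\alpha$, with radii $\sqrt L/q$, gives
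\begin{equation}\label{eq:coeff}
  |c_\alpha|\le C\eps L^{-|\alpha|/2}.
\end{equation}

We need a local limit theorem with a small \emph{relative} error, in which one
coordinate may oscillate rapidly. Let $\varphi_\sigma(y)=\varphi(y/\sigma)/\sigma$,
and let $\gamma_J$ be the centred normal density on $\R^J$ with covariance matrix
$\widetilde\Sigma=\Sigma_{J,J}+\sigma^2I$.

\begin{lemma}\label{lem:local}
Let $|J|\le k$, $j\in J$, $\bfy\in\R^J$ and $|t|\le\Delta/100$. Then
$f(\bfx)=e^{itx_j}\prod_{i\in J}\varphi_\sigma(x_i-y_i)$ satisfies
\[
  |\E f(\bfX)-\calE f|\le\eps^{B+3}\bigl(\gamma_J(\bfy)+m^{-k}e^{-2\|\bfy\|_1}\bigr).
\]
\end{lemma}

\begin{proof}
All vectors are supported on $J$, and $d=|J|$. Let $\bfa$ be real with
$\|\bfa\|_1\le k^2\sqrt L$. For $\bfxi\in\R^J$, put $\bfz=\bfa+i\bfxi$,
$\bfeta=\bfxi+t\mathbf e_j$ and $\bfs=\bfa+i\bfeta$, where $\mathbf e_j$ is the
$j$th unit vector. Fourier inversion gives
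\[
  f(\bfx)=(2\pi)^{-d}\int e^{\ip{\bfx}{\bfs}}
  e^{\sigma^2\bfz^\top\bfz/2-\ip{\bfy}{\bfz}}\,d\bfxi.
\]
Consequently,
\begin{equation}\label{eq:inversion}
  |\E f(\bfX)-\calE f|\le e^{\frac12\bfa^\top\widetilde\Sigma\bfa-\ip{\bfy}{\bfa}}
  \cdot(2\pi)^{-d}\int\Theta\,e^{-\sigma^2|\bfxi|^2/2}\,d\bfxi,
\end{equation}
where $\Theta=e^{-\bfa^\top\Sigma\bfa/2}\,|M(\bfs)-\Pi(\bfs)e^{\bfs^\top\Sigma\bfs/2}|$.

Let $\rho=\Delta^{1/3}=\sqrt L\,\eps^{-1/3}$. As $|R|\le2$ on the
$\|\cdot\|_1$-ball of radius $\rho$, the homogeneous part of degree $n$ of $e^R$
is at most $e^2(\|\bfs\|_1/\rho)^n$ in modulus. Distinguishing whether
$\|\bfs\|_1\le\rho/2$ or not, we obtain
\[
  |e^{R(\bfs)}-\Pi(\bfs)|\le C(\|\bfs\|_1/\rho)^qe^{|R(\bfs)|}
  \qquad\text{for }\|\bfs\|_1\le\Delta.
\]
Note also that $\|\bfs\|_1/\rho\le k^2\eps^{1/3}(1+|\bfeta|)$.

First let $|\bfxi|\le\xi_0:=\eps^{1/6}\Delta$. Then $\|\bfs\|_1\le\Delta$.
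Splitting $\bfs$ into $\bfa$, the $j$th coordinate of $i\bfeta$ and the rest
gives
\[
  \|\bfs\|_1^3\le9\|\bfa\|_1^3+9\bigl(|t|+k^{3/2}\xi_0\bigr)|\bfeta|^2.
\]
Hence $|R(\bfs)|\le(1+2\|\bfs\|_1^3)/\Delta\le1+|\bfeta|^2/4$. As
$\Sigma\succeq I$, it follows that
$\Theta\le Ck^{2q}\eps^{q/3}e^{-|\bfeta|^2/8}$. This range contributes at most
$Ck^{2q}\eps^{q/3}$ to the second factor in \eqref{eq:inversion}.

For $|\bfxi|>\xi_0$, we use $|M(\bfs)|\le M(\bfa)\le e^{1+\bfa^\top\Sigma\bfa/2}$
and $|\Pi(\bfs)|\le C(1+|\bfeta|)^q$, so that $\Theta\le C$. This range
contributes at most
\[
  C\sigma^{-k}e^{-\sigma^2\xi_0^2/4}
  \le C\exp\bigl(k(\ell+L)-L^2\eps^{-1/3}/4\bigr).
\]
Altogether, the second factor in \eqref{eq:inversion} is at most $\eps^{q/4}$.

Finally, put $\nu^2=\bfy^\top\widetilde\Sigma^{-1}\bfy$ and $r=k\sqrt L$, and
choose $\bfa=\min\{1,r/\nu\}\widetilde\Sigma^{-1}\bfy$. This is admissible because
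$|\bfa|\le r$. If $\nu\le r$, the first factor in \eqref{eq:inversion} is
$e^{-\nu^2/2}\le(2\pi(\Lambda+1))^{k/2}\gamma_J(\bfy)$. If $\nu>r$, it is
\[
  e^{r^2/2-r\nu}\le e^{-r^2/4-r\nu/4}\le m^{-k}e^{-2\|\bfy\|_1},
\]
since $\nu\ge\|\bfy\|_1/\sqrt{(\Lambda+1)k}$ and $k$ is large. Now apply
\eqref{eq:q}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Write $h_J=\prod_{i\in J}h_i$. By a \emph{monomial on $J$} we mean $h_J$, or
$fh_{J\setminus\{j\}}$ with $j\in J$ and $f\in\{w_j,g_j^+,g_j^-\}$, or $w_iw_j$ if
$J=\{i,j\}$. Every monomial $F$ on $J$ satisfies
\begin{align}
  |\calE F|&\le C(1+|J|)^q\,\E\theta_J,\label{eq:M1}\\
  |\E F(\bfX)-\calE F|&\le2\eps^{B+2}\,\E\theta_J\qquad\text{if }|J|\le k.\label{eq:M2}
\end{align}
For \eqref{eq:M1}, condition on $\bfY'$ and use \eqref{eq:coeff} and
Lemma~\ref{lem:gauss}(a). For \eqref{eq:M2}, note that
\[
  h_i=\int_{b_i}^\infty\varphi_\sigma(x_i-y)\,dy,\qquad
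  w_i=\sigma\varphi_\sigma(x_i-b_i).
\]
By \eqref{eq:beurling}, $g_j^\pm$ is a mixture, of total mass at most $1/\eps$, of
functions $e^{itx_j}w_j$ with $|t|\le T/\sigma\le\Delta/100$. Integrate
Lemma~\ref{lem:local} accordingly. The term $\gamma_J$ integrates to at most
$\eps^{-1}\E F^*(\bfY)\le\eps^{-1}\E\theta_J$, where $F^*$ is $F$ with $g_j^\pm$
replaced by $w_j$. The other term integrates to at most
$\eps^{-1}m^{-k}\le\eps^{-1}\E\theta_J$.

Bonferroni's inequality for numbers in $[0,1]$ states that
\[
  \Bigl|W-\sum_{|J|<k}(-1)^{|J|}h_J\Bigr|\le\sum_{|J|=k}h_J.
\]
Applying it to each product in $W^\pm$ and using $|g_j^\pm|\le Cw_j$, we get
\[
  \Bigl|W^\pm+\sum_{|J|<k}(-1)^{|J|}\sum_{j\in J}g_j^\pm h_{J\setminus\{j\}}\Bigr|
  \le C\sum_{|J|=k}\sum_{j\in J}w_jh_{J\setminus\{j\}}.
\]
We use these truncated expansions for $\bfX$ and the complete expansions for
$\calE$. For $F\in\{W,W^+,W^-\}$, the bounds \eqref{eq:M1}, \eqref{eq:M2} and
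Lemma~\ref{lem:gauss}(c) yield
\begin{align*}
  |\E F(\bfX)-\calE F|
  &\le Ck\eps^{B+2}\sum_{|J|\le k}\E\theta_J
    +C\sum_{|J|\ge k}(1+|J|)^{q+1}\,\E\theta_J\\
  &\le C(k\eps^{B+2}+2^{-k})\,\E\prod_j(1+4\theta_j)\le C\eps.
\end{align*}
For $F=V$, the same bound follows directly from \eqref{eq:M2}.

It remains to compare $\calE$ with the law of $\bfY$. Here we do \emph{not} expand
the products. Let $F\in\{W,W^+,W^-\}$, condition on $\bfY'$, and group the terms of
$(\Pi(\partial)-1)F$ by the set $J$ of indices $i$ whose factor is not an
undifferentiated $1-h_i$. By \eqref{eq:coeff} and Lemma~\ref{lem:gauss}(a), (b),
\[
  |\calE F-\E F(\bfY)|\le
  C\eps\,\E\sum_{|J|\le q+1}\theta_J\prod_{i\notin J}(1-\pi_i)\le C\eps.
\]
The same lemma gives
\[
  \E(W^+-W^-)(\bfY)\le C\eps,\qquad
  |\calE V|+\E V(\bfY)\le C\eps^{4/3}\,\E S^2\le C\eps.
\]
Thus the expectations of both bounds in \eqref{eq:sandwich}, at $\bfX$ and at
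$\bfY$, are all within $C\eps$ of each other. This proves \eqref{eq:goal}, and hence
\eqref{eq:mainK}.
\end{proof}

\subsection{Singular Hessians}
\begin{proof}[Proof of Proposition~\ref{prop:singular}]
Normalise as after Theorem~\ref{th:main}, and assume $\grad u(\bfzero)=\bfzero$. We
first show, by an argument of Marcinkiewicz type, that $u(z\bfw)$ vanishes
identically for real $\bfw\in\ker H$. The modulus of a moment generating function is
at most its value at the real part of the argument. Letting $n\to\infty$ gives
$\operatorname{Re}u(z\bfw)\le u((\operatorname{Re}z)\bfw)$. A first non-zero Taylor
term $az^d$ would have $d\ge3$, real $a$, and
$a\cos(d\vartheta)\le a\cos^d\vartheta$ for all $\vartheta$. This fails at
$\vartheta=2\pi/d$ if $a>0$, and at $\vartheta=\pi/d$ if $a<0$.

Write $\bfOmega_n=\bfOmega'+\bfOmega''$ with $\bfOmega'$ in the range and $\bfOmega''$
in the kernel of $H$. Applied within the range of $H$, \eqref{eq:mainC} proves the
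assertion for $\bfOmega'$. The events $\bfOmega_n\le\bfy$ and $\bfOmega'\le\bfy$ can
only differ if $|\Omega_j'-y_j|\le|\Omega_j''|$ for some $j$. Here
$\Omega_j'=\ip{\bfOmega_n}{\bfp}$ and $\Omega_j''=\ip{\bfOmega_n}{\bfw}$, with
$\bfw\in\ker H$ and $\bfp^\top H\bfp=H_{jj}>0$.

Fix a small $\vartheta>0$ and reweight $\P$ by $e^{\pm\vartheta\Omega_j''}$. The
normalising constant is bounded because $u(\pm\vartheta\bfw)=0$. Under the new
measure, $\Omega_j'$ is a one-dimensional quasi-power with the function
$z\mapsto u(z\bfp\pm\vartheta\bfw)$, whose second derivative at $0$ is positive. By
Theorem~\ref{th:main}, it falls into any interval of length $2l\ge2$ with probability
$O(l/\sqrt{\phi_n})$. Hence
\[
  \P(|\Omega_j'-y_j|\le l,\ \pm\Omega_j''\ge l-1)
  =O(le^{-\vartheta l}/\sqrt{\phi_n}).
\]
Summing over both signs, all integers $l\ge1$ and all $j$ completes the proof.
\end{proof}

\section{Proof of the Lower Bounds}\label{sec:lower}

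\begin{proof}[Proof of Theorem~\ref{th:lower} for $\dK$]
Let the coordinates of $\bfOmega$ be independent and Poisson distributed with mean
$\phi$. Then $u=\sum_j(e^{s_j}-1)$, $v=0$ and $H=I$, so Definition~\ref{def:qp} is
satisfied. The atom of $\Omega_1$ at $\phi$ shows $\dK\ge c/\sqrt\phi$. This suffices
if $m'=\min\{m,\lfloor\exp(\phi^{1/3})\rfloor\}$ is bounded.

For large $m'$, choose $x$ with $1-\Phi(x)=1/m'$, so that
$x\sim\sqrt{2\log m'}$ and $x=O(\phi^{1/6})$. By Cram\'er's
theorem~\cite[Ch.~VIII]{Petrov},
\[
  \P(X_1>x)=\frac1{m'}\exp\Bigl(\frac{x^3}{6\sqrt\phi}
  +O\Bigl(\frac{x^4}\phi+\frac x{\sqrt\phi}\Bigr)\Bigr)\ge\frac{1+\delta}{m'},
\]
where $\delta=c\min\{1,\log^{3/2}(3m)/\sqrt\phi\}$. Considering the first $m'$
coordinates, we obtain
$\dK\ge(1-1/m')^{m'}-(1-(1+\delta)/m')^{m'}\ge c\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower} for $\dC$]
Let $k=\lfloor\min\{m/3,c_0\sqrt\phi\}\rfloor$ for a small absolute constant $c_0$,
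and let $\eta=k/\sqrt\phi$. If $k<9$, the Poisson example suffices. Otherwise we
construct an example in $\R^{3k}$ with $\dC\ge c\eta$. It can be padded with
independent centred normal coordinates of variance $\phi$.

There is a choice of signs such that the trilinear form
\[
  \Gamma(\bfx,\bfy,\bfz)=k^{-1/2}\sum_{1\le a,b,c\le k}\pm x_ay_bz_c
\]
is at most $10$ in modulus on real unit vectors. Indeed, for random signs and fixed
unit vectors, Hoeffding's inequality gives $\P(|\Gamma|>5)\le2e^{-25k/2}$. The unit
sphere has a $1/6$-net with at most $13^k$ points, and
$2\cdot13^{3k}e^{-25k/2}<1$. Passing from the net to the sphere at most doubles the
bound.

Let $\bfG=(\bfG_1,\bfG_2,\bfG_3)$ be standard normal in $(\R^k)^3$, and put
\[
  \bfq=\Gamma(\bfG_1,\bfG_2,\cdot\,)\in\R^k,\qquad
  \bfOmega=\sqrt\phi\,\bfG+(\bfzero,\bfzero,\bfq).
\]
For $\bfs=(\bfs',\bfs_3)\in\C^{2k}\times\C^k$, write
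$\Gamma(\bfG_1,\bfG_2,\bfs_3)$ as the quadratic form in $(\bfG_1,\bfG_2)$ with
symmetric matrix $S/2$. Then $\|S\|\le20|\bfs_3|\le1/2$ for $|\bfs|\le1/40$. A Gaussian
integral shows that Definition~\ref{def:qp} holds with $v=0$, $K=1$ and
\[
  u(\bfs)=\tfrac12\bfs_3^\top\bfs_3+\tfrac12\bfs'^\top(I-S)^{-1}\bfs'
  -\tfrac1{2\phi}\tr\log(I-S).
\]
Here $\grad u(\bfzero)=\bfzero$, and $H$ is the covariance matrix of $\bfX$. The matrix
$H-I$ is positive semidefinite with trace $\E|\bfq|^2/\phi=\eta^2$. Thus $\lambda=1$
is admissible, and the law of $\bfY$ is within $C\eta^2$ of $\gamma$ in total
variation.

Put $V=\Gamma(\bfG_1,\bfG_2,\bfG_3)/k$ and $\nu=|\bfq|/\sqrt\phi$. The density of
$\bfX$ with respect to $\gamma$, evaluated at $\bfG$, is $e^{\eta V-\nu^2/2}$. Given
$\bfG_1$ and $\bfG_2$, the variable $\eta V$ is centred normal with variance $\nu^2$, so
$|e^{\eta V-\nu^2/2}-1-\eta V|$ has conditional mean at most $3\nu^2$. As
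$\E\nu^2=\eta^2$, every Borel set $A$ satisfies
\begin{equation}\label{eq:firstorder}
  \P(\bfX\in A)-\P(\bfY\in A)=\eta\,\E(V\,[\bfG\in A])+O(\eta^2).
\end{equation}

We test this on cubic perturbations of balls; convex sublevel sets also underlie
Zhilova's lower bound for independent sums~\cite{Zhi}. Let
\[
  A_\pm(r)=\Bigl\{\bfx:|\bfx|^2\le12k,\
  |\bfx|^2\pm\frac{\Gamma(\bfx_1,\bfx_2,\bfx_3)}{200\sqrt k}\le r\Bigr\}.
\]
These sets are convex, because the Hessian of the cubic term has norm at most
$60\sqrt{12}/200<2$ on the ball $|\bfx|^2\le12k$. Almost surely,
\[
  V\bigl([\bfG\in A_-(r)]-[\bfG\in A_+(r)]\bigr)
  =|V|\,\Bigl[|\bfG|^2\le12k,\ \bigl||\bfG|^2-r\bigr|\le\frac{\sqrt k\,|V|}{200}\Bigr].
\]
We have $\E V^2=1$ and $\E V^4\le27$, so $\P(|V|\ge1/2)\ge1/48$ by the Paley--Zygmund
inequality. By Chebyshev's inequality, $\bigl||\bfG|^2-3k\bigr|\le25\sqrt k$ with
probability at least $0.99$, and this implies $|\bfG|^2\le12k$. Both events hold
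together with probability at least $0.01$.

Averaging over $r\in[3k-26\sqrt k,3k+26\sqrt k]$, we find an $r$ for which the
expectation of the last display is at least an absolute constant $c>0$. By
\eqref{eq:firstorder}, $2\dC(\bfX,\bfY)\ge c\eta-C\eta^2$. This is at least $c\eta/2$
if $c_0$ is small enough.
\end{proof}

\end{document}
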